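\documentclass[12pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Hz}{\mathcal{H}^2_0}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[The spectrum of the multiplicative Hilbert matrix]{An elementary determination of the spectrum of the multiplicative Hilbert matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Brevig, Perfekt, Seip, Siskakis, and Vukoti\'{c} that the matrix $(\sqrt{mn}\log(mn))^{-1}$, $m,n\ge 2$, is strictly positive, has norm $\pi$, and has purely continuous spectrum $[0,\pi]$. The absence of eigenvalues in $(0,\pi)$, the inclusion of this interval in the spectrum, and the lower bound for the norm are all read off from a single identity. This identity is justified by showing that a certain even analytic function has a removable singularity. No use is made of Mellin transforms, perturbation theory, or the spectrum of any other operator.
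\end{abstract}

\maketitle

\section{Introduction}
By a theorem of Magnus \cite{M}, the Hilbert matrix $((m+n+1)^{-1})_{m,n\ge0}$ acts on $\ell^2$ with spectrum $[0,\pi]$ and without eigenvalues. Brevig, Perfekt, Seip, Siskakis, and Vukoti\'{c} \cite{BPSSV} discovered that the same is true of the multiplicative Hilbert matrix
\[
M:=\left(\frac{1}{\sqrt{mn}\log(mn)}\right)_{m,n\ge2}.
\]
Their setting is the Hilbert space $\Hz$ of Dirichlet series $f(s)=\sum_{n\ge2}a_nn^{-s}$ for which $\|f\|^2:=\sum_{n\ge2}|a_n|^2$ is finite. Such a series converges absolutely for $\Real s>1/2$, and there $f(s)=\langle f,K_s\rangle$, where $K_s(w):=\zeta(w+\overline{s})-1$ and $\zeta$ is the Riemann zeta function. In the basis $(n^{-s})_{n\ge2}$, the matrix $M$ represents the operator
\[
\HH f(s):=\int_{1/2}^\infty f(w)\big(\zeta(w+s)-1\big)\,dw.
\]
Our aim is to give a simple and self-contained proof of the main theorem of \cite{BPSSV}.

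\begin{theorem}\label{main}
On $\Hz$, the operator $\HH$ is bounded and strictly positive, and its norm is $\pi$. Its point spectrum is empty, and its continuous spectrum equals $[0,\pi]$.
\end{theorem}

The difficulty lies in the points $0<\lambda<\pi$. In \cite{BPSSV}, they are treated by studying the equation $(\HH-\lambda)f=c\psi$, where $\psi$ is the analytic symbol of $\HH$. The Mellin transform of a solution is continued meromorphically, estimated by Stirling's formula, and inverted by summing residues. Perfekt and Pushnitski \cite{PP} later streamlined the argument. They pass to an integral Hankel operator and exclude eigenvalues by continuing and estimating Mellin transforms in a strip. The spectrum is then found separately, from Weyl's theorem and the diagonalization of a model operator by Bessel functions. Their methods cover a wider class of kernels, and by means of scattering theory they also show that the spectrum is absolutely continuous and simple, which goes beyond Theorem~\ref{main} and will not be considered here. Mellin transforms are again used to exclude eigenvalues in the recent extension to Bergman spaces by Ma, Lu, and Zu \cite{MLZ}.

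We keep the basic plan of \cite{BPSSV,PP}, which is to control a solution near $s=1/2$ and then to play differentiation against the positivity of $\HH$, but we make two changes. The first is to work with the equation
\begin{equation}\label{eq}
(\HH-\lambda)f=c\,2^{-s}.
\end{equation}
Unlike $\psi$, the function $2^{-s}$ is analytic at $s=1/2$, so \eqref{eq} is no harder to analyze than the eigenvalue equation. Nevertheless, the fact that it forces $f=0$ and $c=0$ settles at once the absence of eigenvalues, the location of the spectrum, and the lower bound for the norm. The second change is to replace all of the Mellin analysis by the observation that, with $u(z)=f(1/2+z)$ and $\sin(\pi\alpha)=\pi/\lambda$, the even function
\[
(-z)^\alpha u(z)+z^\alpha u(-z)
\]
has no jump across the real axis. Pairing two solutions of a jump problem at $z$ and $-z$ so as to remove the cut is a device known from the $O(n)$ matrix model; see Eynard and Kristjansen \cite[Section~3.2]{EK}.

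Section~\ref{bounded} contains the classical upper bound for the norm. In Section~\ref{local}, we show that solutions of \eqref{eq} vanish at $s=1/2$, and in Section~\ref{spectrum} we deduce Theorem~\ref{main}. Apart from its Dirichlet series, all that we need to know about the zeta function is that $\zeta(s)-(s-1)^{-1}$ is entire.

Regarding notation, $\D$ is the open unit disc, logarithms and powers have their principal values, and $U\lesssim V$ stands for $U\le CV$ with $C$ independent of the variables at hand.

\section{An upper bound for the norm of $\HH$}\label{bounded}
We start with an inequality that goes back to Mulholland \cite{Mu}. As in \cite[Section~2]{BPSSV}, it is obtained from the standard proof of Hilbert's inequality \cite[Chapter~IX]{HLP}.

\begin{theorem}\label{upper}
If $f$ is in $\Hz$ and $f\neq0$, then $0<\int_{1/2}^\infty|f(w)|^2\,dw<\pi\|f\|^2$.
\end{theorem}

\begin{proof}
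The integral is positive because $f(w)\sim a_Nn_0^{-w}$ as $w\to+\infty$, where $n_0=N$ is the index of the first nonzero coefficient of $f$. Termwise integration and the inequality
\[
\frac{2|a_ma_n|}{\sqrt{mn}}\le\frac{|a_m|^2}{n}\sqrt{\frac{\log m}{\log n}}+\frac{|a_n|^2}{m}\sqrt{\frac{\log n}{\log m}}
\]
give
\[
\int_{1/2}^\infty|f(w)|^2\,dw\le\sum_{m,n=2}^\infty\frac{|a_ma_n|}{\sqrt{mn}\log(mn)}
\le\sum_{m=2}^\infty|a_m|^2\sum_{n=2}^\infty\frac{\sqrt{\log m}}{n\sqrt{\log n}\,\log(mn)}.
\]
By monotonicity, the inner sum is strictly smaller than the corresponding integral over $1<n<\infty$. The substitution $n=m^{y^2}$ turns this integral into $\int_0^\infty2(1+y^2)^{-1}\,dy=\pi$.
\end{proof}

\begin{corollary}\label{cor}
The operator $\HH$ is bounded and self-adjoint on $\Hz$, and $0<\langle\HH f,f\rangle<\pi\|f\|^2$ whenever $f\ne0$. The $n$th coefficient of $\HH f$ is
\begin{equation}\label{coeff}
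b_n=\int_{1/2}^\infty f(w)n^{-w}\,dw.
\end{equation}
\end{corollary}

\begin{proof}
By Theorem~\ref{upper}, the restriction map $J\colon\Hz\to L^2(1/2,\infty)$ is bounded, and we have $J^*Jf(s)=\langle Jf,JK_s\rangle_{L^2}=\HH f(s)$. Hence $\langle\HH f,g\rangle=\int_{1/2}^\infty f(w)\overline{g(w)}\,dw$, and it remains to choose $g=f$ and $g(s)=n^{-s}$.
\end{proof}

\section{Vanishing of solutions of $(\HH-\lambda)f=c\,2^{-s}$ at $s=1/2$}\label{local}
We call a solution of \eqref{eq} real if $c$ and the coefficients of $f$ are real. Since $M$ has real entries, every solution is a linear combination of two real ones. This section is devoted to the following estimate, which for $c=0$ is contained in \cite[Theorem~3]{BPSSV}.

\begin{theorem}\label{vanish}
Let $0<\lambda<\pi$, and let $f$ in $\Hz$ be a real solution of \eqref{eq}. Then $f(1/2+x)=O(x^{3/2})$ as $x\to0^+$.
\end{theorem}

Only the pole of the zeta function matters here, and we isolate its effect in a lemma.

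\begin{lemma}\label{key}
Let $0<\lambda<\pi$, and let $E$ be analytic in $\D$ and real on $(-1,1)$. If $u$ is a real function in $L^2(0,1)$ such that
\begin{equation}\label{carleman}
\lambda u(x)=\int_0^1\frac{u(t)}{x+t}\,dt+E(x),\qquad0<x<1,
\end{equation}
then $u(x)=O(x^{3/2})$ as $x\to0^+$.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{carleman} extends $u$ analytically to $\D\setminus(-1,0]$. Since $\int_{\mathbb{R}}|z+t|^{-2}\,dt=\pi/|\Imag z|$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{growth}
|u(z)|\lesssim|\Imag z|^{-1/2},\qquad|z|\le1/2,\quad \Imag z\neq0.
\end{equation}
As $0<\lambda<\pi$, there is a $\theta>0$ with $\cosh(\pi\theta)=\pi/\lambda$. We put $\alpha:=1/2+i\theta$ and consider the even function
\[
\Phi(z):=(-z)^\alpha u(z)+z^\alpha u(-z),\qquad z\in\D\setminus\mathbb{R}.
\]

We show first that $\Phi$ continues analytically across $(0,1)$, by the computation that underlies the Sokhotski--Plemelj formula. For $z$ in the half-disc $\D_+:=\{z\in\D:\Real z>0\}$, define $R(z)$ by
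\[
\lambda R(z):=\int_0^1\frac{u(t)-u(z)}{t-z}\,dt+u(z)\big(\log(1-z)-\log z\big)+E(-z).
\]
The integrand is analytic in $z$, and its modulus is $\lesssim1+|u(t)|$ when $z$ stays in a compact subset of $\D_+$. Thus $R$ is analytic in $\D_+$, and it is real on $(0,1)$. Now let $z$ be in $\D_+$ with $\pm\Imag z>0$. Then $\log(-z)=\log z\mp i\pi$, and so $\int_0^1(t-z)^{-1}\,dt=\log(1-z)-\log z\pm i\pi$. Consequently,
\[
u(-z)=R(z)\pm\frac{i\pi}{\lambda}u(z)\qquad\text{and}\qquad
(-z)^\alpha=e^{\mp i\pi\alpha}z^\alpha=\Big(-i\sinh(\pi\theta)\mp\frac{i\pi}{\lambda}\Big)z^\alpha.
\]
When these are inserted into $\Phi$, the terms that depend on the sign cancel, and we are left with
\begin{equation}\label{nojump}
\Phi(z)=z^\alpha\big(R(z)-i\sinh(\pi\theta)u(z)\big).
\end{equation}
The right-hand side is analytic in all of $\D_+$. Being even, $\Phi$ therefore extends analytically to $\D\setminus\{0\}$.

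Next, write $\Phi(z)=\sum_{k\in\mathbb{Z}}\gamma_kz^k$. From \eqref{growth} and $|(\pm z)^\alpha|\le e^{\pi\theta}|z|^{1/2}$, we get
\[
|\gamma_k|r^k\le\frac1{2\pi}\int_0^{2\pi}|\Phi(re^{i\varphi})|\,d\varphi\lesssim\int_0^{2\pi}|\sin\varphi|^{-1/2}\,d\varphi<\infty,
\]
uniformly for $0<r\le1/2$. Letting $r\to0$, we see that $\gamma_k=0$ for $k<0$. Moreover, $\gamma_1=0$ because $\Phi$ is even, so that $\Phi(z)=\gamma_0+O(|z|^2)$. We now set $z=x>0$ in \eqref{nojump}, divide by $x^\alpha$, and take imaginary parts to obtain
\[
-\sinh(\pi\theta)u(x)=x^{-1/2}\Imag\big(\gamma_0x^{-i\theta}\big)+O(x^{3/2}),\qquad x\to0^+.
\]
Since $u$ is in $L^2(0,1)$, so is the first term on the right. With $x=e^{-y}$, this says that the periodic function $\Imag(\gamma_0e^{i\theta y})$ is in $L^2(0,\infty)$. Hence it vanishes identically, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanish}]
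The function $u(x):=f(1/2+x)$ is real, and it is in $L^2(0,\infty)$ by Theorem~\ref{upper}. For $s=1/2+x$, equation \eqref{eq} takes the form \eqref{carleman} with
\begin{align*}
E(z):={}&\int_0^1u(t)\Big(\zeta(1+z+t)-1-\frac1{z+t}\Big)\,dt\\
&+\int_1^\infty u(t)\big(\zeta(1+z+t)-1\big)\,dt-c\,2^{-1/2-z}.
\end{align*}
The kernel in the first integral is an entire function of $z+t$. The kernel in the second is analytic in $\Real z>-1$, where it is $O(2^{-t})$ locally uniformly in $z$. Thus $E$ is analytic in $\D$ and real on $(-1,1)$, and Lemma~\ref{key} applies.
\end{proof}

\section{The spectrum of $\HH$}\label{spectrum}
We will now pair $\HH f$ with $f'$. This is a scalar version of the anticommutation of $\HH$ with differentiation that was used in \cite{BPSSV,PP}; see \cite{P} for the role of such relations in the theory of positive Hankel operators.

\begin{theorem}\label{unique}
Let $0<\lambda<\pi$, and let $c$ be a complex number. If $f$ in $\Hz$ satisfies $(\HH-\lambda)f=c\,2^{-s}$, then $f=0$ and $c=0$.
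\end{theorem}

\begin{proof}
We may assume that the solution is real. Let $a_n$ and $b_n$ be the coefficients of $f$ and $\HH f$, respectively. By the Cauchy--Schwarz inequality,
\[
\sum_{n=2}^\infty|a_n|(\log n)n^{-w}\le\|f\|\sqrt{\zeta''(2w)},\qquad w>1/2.
\]
The right-hand side is $O((w-1/2)^{-3/2})$ as $w\to1/2$ and $O(2^{-w})$ as $w\to\infty$. By Theorem~\ref{vanish}, its product with $|f(w)|$ is therefore integrable on $(1/2,\infty)$. Hence \eqref{coeff} and Fubini's theorem give
\[
\sum_{n=2}^\infty a_nb_n\log n=-\int_{1/2}^\infty f(w)f'(w)\,dw=0,
\]
because $f(w)^2$ tends to $0$ at both endpoints. We write $\log n=\log2+\log(n/2)$ and use that $b_n=\lambda a_n$ for $n\ge3$. The result is
\[
(\log2)\,\langle\HH f,f\rangle+\lambda\sum_{n=3}^\infty a_n^2\log\frac n2=0.
\]
Neither term is negative, so $\langle\HH f,f\rangle=0$. By Corollary~\ref{cor}, we have $f=0$, and then also $c=0$.
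\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Corollary~\ref{cor} shows that $\HH$ is bounded and strictly positive, that its spectrum is contained in $[0,\pi]$, and that neither $0$ nor $\pi$ is an eigenvalue. For $0<\lambda<\pi$, Theorem~\ref{unique} shows that $\HH-\lambda$ is injective and that $2^{-s}$ is not in its range. Thus there are no eigenvalues, and the spectrum, being closed, is all of $[0,\pi]$. Finally, a self-adjoint operator has no residual spectrum, and its norm equals its spectral radius. Hence the continuous spectrum is $[0,\pi]$, and $\|\HH\|=\pi$.
\end{proof}

\end{document}
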